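# The Colonel Blotto Game Is #P-Hard

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that computing the value of the classical *Colonel Blotto game* is #P-hard. This is the game with two players, divisible budgets, and battlefield values common to both players. It has been solved for equal budgets and for equal values, and a solution for the general case has long been sought. Our theorem shows that no such solution can be evaluated in polynomial time unless FP = #P. In particular, the poly$(1/\epsilon)$ running time of the recent approximation scheme cannot be improved to polylog$(1/\epsilon)$. Hardness holds for every tie-breaking rule, for the discrete game with budgets in binary, and already when the $n$ battlefield values lie within a factor $n-1+\delta$ of one another. We also show that $\epsilon$-optimal strategies cannot be sampled in time polynomial in $\log(1/\epsilon)$ unless the polynomial hierarchy collapses. The proof solves a new family of Blotto games exactly and reads the permanent from the formula for the value.

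## 1 Introduction

In the *Colonel Blotto game*, introduced by Borel in 1921 [9], Alice and Bob simultaneously divide their budgets among $n$ battlefields. The value of each battlefield goes to whoever spends more on it. It is one of the oldest games of strategy and a standard model of electoral, military and commercial competition.

Optimal strategies have been known since 1950 when the budgets are equal [12, 13], and since 2006 when the values are equal [21]. Much of the later work aims at the case in which neither is equal [15, 19, 22]. Boix-Adserà, Edelman and Jayanti [8] describe this case as an unfinished goal of the two-player theory.

The usual method first solves the *General Lotto* relaxation, in which budgets bind only in expectation. It then couples the resulting bid distributions so that the budgets hold on every draw. In [8] this method was carried to several players and made algorithmic, so that each equilibrium comes with an efficient sampler. For two players, the method works exactly when no battlefield is too valuable relative to the ratio of the budgets [19]. For arbitrary games, the best known result is the approximation scheme of Bichler and Ghosh [6], which runs in time polynomial in $1/\epsilon$.

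Does the general game have a solution as good as those of the special cases? That would mean a formula, or at least an algorithm whose cost is polynomial in the number of digits requested. We show that under standard complexity assumptions it does not.

### 1.1 Our Contributions

The *spread* of a game is the ratio of its largest battlefield value to its smallest.

1. **The value is #P-hard to compute** (Theorem 2.2). For every fixed $\delta>0$, this holds for two-player games of spread at most $n-1+\delta$.

2. **The hardness is robust** (Corollary 2.3). It holds for the discrete game with budgets in binary and for every fixed number of players. Without the bound on the spread, it holds when the two budgets are within a factor $1+1/(n-2)$.

3. **Equilibria are hard to sample** (Theorem 3.1). Unless the polynomial hierarchy collapses, neither player has a sampler for $\epsilon$-optimal strategies that runs in time polynomial in the input length and $\log(1/\epsilon)$.

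The main step is an exact formula for the value of a family of games to which the Lotto method does not apply (Theorem 2.8).

### 1.2 Motivation

The known solutions of Blotto games are explicit enough to be evaluated to any precision in polynomial time. Each extension has needed a more intricate construction, and it was reasonable to hope that one more would finish the problem. A lower bound shows where this program has to stop.

The question also arises for algorithms. The discrete game can be solved exactly in time polynomial in the budgets [2, 4]. It can be solved approximately in time polynomial in $1/\epsilon$ and the logarithms of the budgets [3]. Our result shows that no algorithm has both advantages unless FP = #P.

### 1.3 Proof overview

A Blotto instance is only two budgets and a list of values, so it offers no obvious place for gadgets. Instead we solve a family of instances exactly.

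Battlefield $0$ has value $1$, and the other battlefields are much more valuable. Alice has just enough to outbid Bob's whole budget on every valuable battlefield. To defend battlefield $0$, she must withdraw some amount $e_j$ from each valuable battlefield $j$. To hold Bob to a payoff of $1-c$, she needs
$$v_j\,\mathbb P[e_j>r]\;\le\;\mathbb P\Big[\textstyle\sum_i e_i\ge r\Big]-c\qquad\text{for all } j \text{ and } r .$$
Thus the distribution of the sum constrains the distribution of each summand. Unrolling this recursion gives a bound on $c$ that is a sum over all *words* whose letters are battlefields.

Next we build a strategy that attains the bound. It uses a monotone coupling except on one rare event, on which the withdrawals must have a constant sum. Their distributions are irregular and have exponentially many atoms. We use many identical *filler* battlefields to create a uniform component that absorbs the irregularity.

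Finally, we let the remaining battlefields represent the edges of a bipartite graph. The formula for the value has a breakpoint for each word. We place the words that spell perfect matchings at one common location, up to a negligible error, and count them by a second difference.

### 1.4 Qualitative discussion of theorems

1. Ties play no part in the hardness. The games of Theorem 2.2 have finitely supported equilibria under every tie-breaking rule.
2. One cheap battlefield is enough. In those games, all the other values agree up to a factor $1+o(1)$.
3. The bound $n-1+\delta$ on the spread cannot be lowered to $n-1$ unless FP = #P. Appendix B checks this with known techniques, and nothing else depends on it.
4. The lower bounds concern exponentially small errors. By [6], this is unavoidable.

### 1.5 Prior work

| Reference | Restriction | Result |
|---|---|---|
| Gross and Wagner [13], Gross [12] | equal budgets | explicit equilibria |
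| Gross and Wagner [13], Macdonell and Mastronardi [16] | $n=2$ | explicit equilibria |
| Roberson [21] | equal values | explicit equilibria |
| Boix-Adserà, Edelman and Jayanti [8] | several players, equal budgets, restricted values | linear-time samplers |
| Perchet, Rigollet and Le Gouic [19], Bichler and Ghosh [6] | Lotto marginals can be coupled | exact equilibria, linear-time sampler |
| Bichler and Ghosh [6] | none | time poly(input, $1/\epsilon$) |
| **Theorems 2.2 and 3.1** | **none** | **no algorithm in time poly(input, $\log(1/\epsilon)$)** |

*Table 1: Results for the continuous game with common values. The last row is conditional on the assumptions stated above.*

Several recent papers prove PPAD-hardness for discrete Blotto games [5, 7, 20]. They use player-specific payoffs or at least three players, so none applies to the two-player constant-sum game. It is observed in [8] that coupling given marginals under a budget is weakly NP-hard. That does not imply hardness of the game, where the marginals are not part of the input. We know of no earlier hardness result for the value of the classical game.

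We borrow several ideas.

- Strategies on a lattice appear in [13] and in Roberson's treatment of very unequal budgets [21].
- Inequality (3) is the standard subadditivity of expected shortfall.
- The expansion over words resembles the recurrences of Fredman and Knuth [11].
- Couplings with a constant sum are the subject of joint mixability [26]. Mao, Wang and Wang [18] characterize sums of uniform variables, and Appendix A proves directly the simple case we need.
- Our rounding is Madow's systematic sampling [17], which is also used in [8].
- Recovering a count from a piecewise polynomial function follows Dyer and Frieze [10].
- Passing from a sampler to a collapse of the hierarchy follows Aaronson and Arkhipov [1].

### 1.6 Organization of paper

Section 2 proves that the value is hard to compute, and Section 3 treats sampling. Section 4 lists open problems. The appendices contain a coupling lemma and the remark on the spread.

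## 2 Computing the value

**Definition 2.1.** A *Colonel Blotto game* consists of positive rational budgets $a,b$ and positive rational values $v_0,\dots,v_{n-1}$, all written in binary. Alice chooses $A\in\mathbb R^n_{\ge0}$ with $\sum_jA_j\le a$. Bob chooses $B\in\mathbb R^n_{\ge 0}$ with $\sum_jB_j\le b$. The higher bidder on battlefield $j$ receives $v_j$, and tied bidders split it evenly. The *value* $\mathrm{val}$ is Bob's maximin expected payoff over mixed strategies. A strategy is *$\epsilon$-optimal* if it guarantees its player's maximin payoff up to an additive $\epsilon$. With $k$ players, each battlefield is split evenly among its highest bidders.

The maximin and minimax payoffs always agree [6]. We do not need this fact, because our arguments bound both directly.

**Theorem 2.2.** *Fix $\delta>0$. The following problem is #P-hard under polynomial-time Turing reductions: given a Blotto game of spread at most $n-1+\delta$ and a rational $\epsilon>0$ in binary, compute $\mathrm{val}$ to within $\epsilon$. The same holds under any other rule for dividing tied battlefields.*

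**Corollary 2.3.** *Each of the following is #P-hard to compute to within $\epsilon$:*

1. *the value of the discrete game, with integer bids and budgets in binary;*
2. *the value of the continuous game when the budgets are within a factor $1+1/(n-2)$;*
3. *for any fixed $k\ge3$, a given player's equilibrium payoff in a $k$-player game with positive budgets, even under the promise that an equilibrium exists and this payoff is unique.*

Section 2.1 reduces the game to a finite one. Section 2.2 bounds what Alice can achieve, and Section 2.3 shows that she can attain the bound. Section 2.4 encodes the permanent.

### 2.1 A finite game

Let $d=n-1\ge2$, let $v_0=1$, and let $M\ge1$ be an integer. We use the budgets
$$b=M+\tfrac12,\qquad a=db+1. \tag{1}$$

**Definition 2.4.** In the finite game $\Gamma$, Alice chooses $e\in\mathbb Z_{\ge0}^d$ with $|e|:=\sum_j e_j\le M$. Bob chooses $y=(y_0,\dots,y_d)\in\mathbb Z_{\ge0}^{d+1}$ with $\sum_jy_j\le M$. Bob wins battlefield $0$ if $y_0>|e|$, and he wins battlefield $j\ge1$ if $y_j+e_j>M$.

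Put $\eta=1/(4Md)$, $\kappa=(b-\eta)/M$, $\kappa'=b/(M+1)$ and $\eta'=(1-\kappa')/(d+1)$. Then $\kappa>1+d\eta$ and $\frac12<\kappa'<1$.

**Lemma 2.5.** *Assume (1).*

*(a) Each bid vector $A$ of Alice determines an action $e(A)$, computable in polynomial time, with the following property. For every $y$, the bids $\kappa y$ cost at most $b-\eta$ and strictly beat $A$ on every battlefield that $y$ wins against $e(A)$.*

*(b) Each $e$ determines a bid vector $A(e)$ with all entries above $\frac12$, and each bid vector $B$ of Bob determines an action $y(B)$, with the following property. The vector $A(e)$ strictly beats $B$ on every battlefield that $y(B)$ does not win against $e$.*

*Hence, under every tie-breaking rule, the Blotto game has the same value as $\Gamma$ and has a finitely supported equilibrium.*

*Proof.* (a) Let $e'_j=\lceil(\kappa M-A_j)^+/\kappa\rceil$ for $j\ge 1$. Set $e(A)=e'$ if $|e'|\le M$. Otherwise lower the entries of $e'$, in a fixed order, until they sum to $M$. Since $A_j\ge\kappa(M-e'_j)$,
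$$A_0\le 1+d\eta+\kappa|e'|<\kappa(|e'|+1).$$
If $y_0>|e(A)|$, then $e(A)=e'$, and so $\kappa y_0>A_0$. If $y_j+e(A)_j>M$, then $e'_j\ge1$ and $\kappa M-A_j>\kappa(e_j'-1)\ge\kappa(M-y_j)$. This gives $\kappa y_j>A_j$.

(b) Define
$$A(e)_0=\kappa'(|e|+1)+\eta',\qquad A(e)_j=\kappa'(M+1-e_j)+\eta'\quad(j\ge1).$$
These bids exceed $\kappa'$ and sum to $a$. Let $y(B)_j=\max(0,\lceil B_j/\kappa'\rceil-1)$. Then $\sum_jy(B)_j<b/\kappa'=M+1$, and $B_j\le\kappa'(y(B)_j+1)$. So $B_0\ge A(e)_0$ implies $y(B)_0>|e|$, and $B_j\ge A(e)_j$ implies $y(B)_j+e_j>M$.

By (a) and (b), the maps $y\mapsto\kappa y$ and $e\mapsto A(e)$ carry optimal strategies of $\Gamma$ to strategies with the same guarantees. ∎

For a random action $e$, write $S(r)=\mathbb P[|e|\ge r]$. Define the *margin* of $e$ to be
$$c=\min_{j\in[d],\ 0\le r\le M}\big(S(r)-v_j\,\mathbb P[e_j>r]\big).$$
The action $y_0=r$, $y_j=M-r$ earns $1-S(r)+v_j\mathbb P[e_j>r]$. So Bob can earn $1-c$ against $e$.

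If $e_j\le(M+1)/2$ always holds for all $j$, then he cannot earn more. A bid on a battlefield $j\ge1$ can then win only if it is at least $(M+1)/2$. He can afford only one such bid, so the actions above include a best response.

### 2.2 A bound on every strategy of Alice

Put $p_j=1/v_j$ and $\sigma=\sum_{j=1}^dp_j$, and assume that $\sigma<1$. For a word $w=w_1\cdots w_k$ over the alphabet $[d]$, define
$$v(w)=v_{w_1}\cdots v_{w_k},\qquad p(w)=1/v(w),\qquad C(w)=\sum_{i=0}^kv(w_1\cdots w_i).$$
The empty word $\varnothing$ has $v=C=1$. Note that
$$C(jw)=1+v_jC(w),\qquad C(wj)=C(w)+v(wj),\qquad \sum_wp(w)=\frac1{1-\sigma}.$$
Define
$$F(z)=(1-\sigma)\sum_wp(w)\min\big(z,C(w)\big)=z-(1-\sigma)\sum_wp(w)\big(z-C(w)\big)^+. \tag{2}$$
The function $F$ is 1-Lipschitz and strictly increasing. It is unbounded because $p(w)C(w)\ge1$ for every $w$. Let $Z$ be the unique solution of
$$F(Z)=M+1 .$$

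**Lemma 2.6.** *Every random action of Alice has margin at most $1/Z$. Hence $\mathrm{val}\ge1-1/Z$.*

*Proof.* Suppose the margin $c$ is positive. Put $z=1/c$ and $s(r)=zS(r)$. Then $s(0)=z$, and for $0\le r\le M$ we have $s(r)\ge1$ and $z\,\mathbb P[e_j>r]\le p_j(s(r)-1)$. Let
$$\Theta(u)=\sum_{r=0}^M\min(s(r),u).$$
This function is bounded, and $\Theta(1)=M+1$.

Fix $u\ge1$. Enlarging the probability space if necessary, choose an event $\mathcal G$ of probability $\min(1,cu)$ on which $|e|$ takes its largest values. Then $z\,\mathbb P[\mathcal G,\ |e|\ge r]=\min(s(r),u)$. Counting $\mathbb E[|e|\mathbf 1_{\mathcal G}]$ in two ways gives
$$\Theta(u)-\min(z,u)=\sum_{j}\sum_{r=0}^Mz\,\mathbb P[\mathcal G,\ e_j>r]\le\sum_{j}\sum_{r=0}^M\min\big(p_j(s(r)-1),u\big). \tag{3}$$
The right side equals $\sum_jp_j\big(\Theta(1+v_ju)-(M+1)\big)$.

Now take $u=C(w)$, multiply by $p(w)$, and sum over all words. Let $\Sigma=\sum_wp(w)\Theta(C(w))$, which is finite. Since $1+v_jC(w)=C(jw)$, we obtain
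$$\Sigma-\frac{F(z)}{1-\sigma}\le\big(\Sigma-\Theta(1)\big)-\frac{\sigma(M+1)}{1-\sigma}.$$
This rearranges to $F(z)\ge M+1$, so $z\ge Z$. ∎

### 2.3 Couplings that attain the bound (Theorem 2.8)

From now on, $\delta\in(0,1]$ is fixed and $\ell$ is an integer that is large in terms of $\delta$. The notation $o(1)$ refers to $\ell\to\infty$, uniformly in all other choices. Put
$$N=\ell^5,\qquad\alpha=N-\ell,\qquad C_0=1+\alpha+\dots+\alpha^\ell,\qquad h=\ell N^{\ell-1}/8 .$$

**Definition 2.7.** A *special game* has the budgets (1), a battlefield $0$ of value $1$, and the following other battlefields.

- There are at most $\ell^2$ *items*, with values in $[\alpha,\alpha+1]$. Every word of $\ell$ items must satisfy $C(w)\le C_0+1$.
- There are $K$ *fillers* of a common value $\beta\in[N+\delta/2,\,N+\delta]$. The items and fillers number $N$ in total.
- Optionally, there is one *probe* $*$, with value in $[C_0-1,C_0]$. It is used only in Section 3.

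Without the probe, $n-1=N$ and the spread is at most $n-1+\delta$.

For $k\le\ell+1$, each of $\alpha^k$, $\beta^k$ and $K^k$ equals $(1+o(1))N^k$. Also $C_0=(1+o(1))N^\ell$. Replacing the items by fillers and deleting the probe would change $\sigma$ by $O(\ell^3/N^2)=o(1/N)$. Hence
$$1-\sigma=\frac{\beta-N+o(1)}{N}\ge\frac{\delta}{3N},\qquad\sigma^{\ell+1}=1-o(1). \tag{4}$$

We sort the words into three classes.

- *Short* words have length less than $\ell$ and do not contain the probe. They satisfy $C(w)\le(1+o(1))N^{\ell-1}<C_0-h-3$.
- *Critical* words are the words of $\ell$ items and the one-letter word $*$. They satisfy $C_0\le C(w)\le C_0+1$.
- All other words are *heavy*, and they satisfy $C(w)>C_0+h+3$.

To verify the last bound, consider a heavy word. If it has length $\ell$ and no probe, then it contains a filler, so $C(w)\ge C_0+\ell\alpha^{\ell-1}$. Otherwise $v(w)\ge(1-o(1))N^{\ell+1}$.

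The number $R$ of words that are not heavy is $(1+o(1))N^{\ell-1}$, since at most $\ell^{2\ell}+1$ words are critical. All words longer than $\ell$ are heavy, so by (2),
$$F\text{ has slope at least }\sigma^{\ell+1}\ge\tfrac12\text{ on }[0,C_0+3]. \tag{5}$$

**Theorem 2.8.** *If a special game has $|Z-C_0|\le3$, then $\mathrm{val}=1-1/Z$.*

We construct a strategy with margin $1/Z$. Write $[x]=\min(1,\max(0,x))$, and let
$$\mathrm{step}(x)=\mathbf 1\{x<Z\},\qquad\mathrm{ramp}(x)=\Big[\frac12+\frac{Z-x}{2h}\Big].$$
These two functions agree outside $(Z-h,Z+h)$ and have the same integral over that interval.

Let $w^-$ denote $w$ without its last letter, with the convention $C(\varnothing^-)=0$. For $x\ge0$ define
$$L_w(x)=C(w^-)+v(w)x,\qquad
\chi_w(x)=\begin{cases}\mathrm{ramp}(L_w(x))&\text{if }w\text{ begins with a filler,}\\ \mathrm{step}(L_w(x))&\text{otherwise.}\end{cases}$$
Then $L_w(1)=C(w)$ and $L_{wj}(x)=L_w(1+v_jx)$. Finally, put
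$$f_j(x)=\sum_w\chi_{wj}(x),\qquad g(x)=\sum_w\chi_w(x)=\mathrm{step}(x)+\sum_jf_j(x).$$
All of these functions are nonincreasing. If $w$ is heavy, then $\chi_{wj}$ vanishes, so $0\le f_j\le R$. For $w\neq\varnothing$ and $x>Z-h$, we have $L_w(x)\ge\alpha x>Z+h$, and so $\chi_w(x)=0$. In particular, $g$ and every $f_j$ vanish on $[Z,\infty)$.

**Claim 2.9.** *We have $\int_0^1g=M+1$. For every $j$ and every integer $r\ge0$,*
$$v_j\int_0^Z[f_j(x)-r]\,dx=\int_1^Z[g(x)-r]\,dx .$$

*Proof.* The map $L_w$ sends $[0,1]$ onto $[C(w^-),C(w)]$. If $w$ begins with a filler, then neither $w$ nor $w^-$ is critical. So this image either contains $(Z-h,Z+h)$ or is disjoint from it, and replacing the ramp by the step does not change $\int_0^1\chi_w$. Thus for every $w$,
$$\int_0^1\chi_w=p(w)\big(\min(Z,C(w))-\min(Z,C(w^-))\big).$$
Summing over $w$ gives $(1-\sigma)\sum_wp(w)\min(Z,C(w))=F(Z)=M+1$.

For the second identity, substitute $x'=1+v_jx$. A nonempty word $w$ has the same first letter as $wj$. Therefore
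$$f_j(x)=\psi(x')+\sum_{w\ne\varnothing}\chi_w(x'),$$
where $\psi$ is the ramp if $j$ is a filler and the step otherwise. For $x'\le Z-h$, the right side equals $g(x')$. For $x'>Z-h$, the right side is $\psi(x')$ and $g(x')=\mathrm{step}(x')$. On that range, both functions take values in $[0,1]$ and have integral $h$. So they contribute equally for each integer $r\ge0$. ∎

The next lemma is proved in Appendix A.

**Lemma 2.10.** *Consider finitely many distributions on $[0,R]$. Suppose that $K\ge10$ of them equal a distribution $\nu$, and that $\nu\ge\frac{10}K\mathrm{Unif}(I)$ as measures, for some interval $I$ of length at least $R/2$. Then the distributions have a coupling with constant sum.*

**Claim 2.11.** *Let $x$ be uniform on $(0,1)$. The distributions of $f_1(x),\dots,f_d(x)$ have a coupling whose sum is always $M$.*

*Proof.* All fillers $j$ have the same function $f_j$. Fix one of them. The $K^{\ell-1}$ words of $\ell$ fillers that end in $j$ share a common map $L$. Let $J=\{x:|L(x)-Z|<h\}$. We have $L(1/2)=(\frac12+o(1))N^\ell<Z-h$ and $L(1)>Z+h$. Hence $J\subset(\frac12,1)$, and
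$$|J|=\frac{2h}{\beta^\ell}=(1+o(1))\frac{\ell}{4N}\ge\frac{10}K .$$

For every other word $w$ that ends in $j$, the function $\chi_w$ is constant on $J$:

- If $w$ is short, then $L_w\le C(w)<Z-h$ on $J$, so $\chi_w=1$.
- If $w$ has length $\ell$, contains an item and has no probe, then for $x\in J$,
$$L(x)-L_w(x)\ge\tfrac12(\beta^\ell-v(w))\ge\tfrac12\beta^{\ell-1}(\ell-1)\ge2h .$$
So $L_w(x)<Z-h$ and $\chi_w=1$.
- In all remaining cases, $v(w)\ge(1-o(1))N^{\ell+1}$. Then $L_w>Z+h$ on $J$, so $\chi_w=0$.

Thus $f_j$ is linear on $J$ and decreases there by $K^{\ell-1}\ge R/2$. So Lemma 2.10 applies. The constant sum equals the sum of the means, which is $\int_0^1(g-1)=M$. ∎

> **Algorithm 1: Alice's strategy in a special game**
>
> 1. Draw $x$ uniformly from $(0,Z)$.
> 2. If $x\ge1$, set $\zeta=(f_1(x),\dots,f_d(x))$. Otherwise draw $\zeta$ from the coupling of Claim 2.11.
> 3. Draw $u$ uniformly from $[0,1)$, and return the action with entries
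> $$e_j=\lfloor u+\zeta_1+\dots+\zeta_j\rfloor-\lfloor u+\zeta_1+\dots+\zeta_{j-1}\rfloor .$$

Algorithm 1 serves only to define a distribution. It need not be efficient.

*Proof of Theorem 2.8.* For $x\ge1$ we have $g(x)\le\int_0^1g=M+1$. Hence $|\zeta|\le M$ in both branches, and $|e|=\lfloor u+|\zeta|\rfloor\le M$. Given $\zeta$, the rounding satisfies
$$\mathbb P[e_j>r\mid\zeta]=[\zeta_j-r],\qquad\mathbb P[|e|\ge r\mid\zeta]=[\,|\zeta|+1-r\,].$$
Each $\zeta_j$ has the same distribution as $f_j(x)$, and $|\zeta|=M$ when $x<1$. By Claim 2.9, for every $j$ and $0\le r\le M$,
$$Z\,S(r)=1+\int_1^Z[g(x)-r]\,dx=1+Zv_j\,\mathbb P[e_j>r].$$
So the margin is exactly $1/Z$.

By (5), $M+1=F(Z)\ge Z/2>2R$. Thus $e_j\le R\le(M+1)/2$, and Bob cannot earn more than $1-1/Z$. Lemma 2.6 gives the matching lower bound. ∎

### 2.4 Counting perfect matchings (Theorem 2.2)

Counting the perfect matchings of a bipartite graph is #P-hard [25]. Let the graph have edge set $E\subseteq[\ell]\times[\ell]$. By adding isolated edges, we may assume that $\ell$ is large and $E$ is nonempty. Each edge will be an item.

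For $s\in[\ell]$, let $\lambda_s=\alpha^s+\dots+\alpha^\ell$. These are distinct integers in $[\alpha^\ell,2\alpha^\ell)$. Put $\Lambda=\prod_s\lambda_s$, $Q=2\ell\alpha^\ell$ and $P=2\ell(\ell+1)^\ell\Lambda$. For an edge $(i,k)$ and a word $w\in E^\ell$, define the integers
$$q_{(i,k)}=PQ^i+(\ell+1)^{k-1}\frac{\Lambda}{\lambda_i},\qquad T(w)=\sum_{s=1}^\ell\lambda_sq_{w_s},$$
$$\tau=P\sum_{i=1}^\ell\lambda_iQ^i+\Lambda\sum_{k=1}^\ell(\ell+1)^{k-1}.$$

**Claim 2.12.** *The number of words $w\in E^\ell$ with $T(w)=\tau$ is the number of perfect matchings.*

*Proof.* Write $w_s=(i_s,k_s)$. In both $T(w)$ and $\tau$, the terms without the factor $P$ sum to less than $P$. So $T(w)=\tau$ holds exactly when
$$\sum_s\lambda_sQ^{i_s}=\sum_i\lambda_iQ^i\qquad\text{and}\qquad\sum_s\frac{\lambda_s}{\lambda_{i_s}}(\ell+1)^{k_s-1}=\sum_k(\ell+1)^{k-1}.$$
In base $Q$, the first equation says that $\sum_{s:\,i_s=i}\lambda_s=\lambda_i$ for each $i$. The $\lambda_s$ are distinct, and any two of them sum to more than $\lambda_i$. So this means $i_s=s$ for all $s$. In base $\ell+1$, the second equation then says that $k_1,\dots,k_\ell$ is a permutation. ∎

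Let $Y(t)=\sum_{w\in E^\ell}(t-T(w))^+$. The number of perfect matchings is $Y(\tau+1)-2Y(\tau)+Y(\tau-1)$. Let
$$D=\max\big(C_0,\ \tau+1,\ |E|^\ell,\ \ell\max_jq_j\big).$$
This number has polynomially many bits. Each of the three values of $Y$ is an integer in $[0,D^2]$. By binary search, it therefore suffices to answer questions of the form "is $Y(t)>Y_0$?", where $t\in\{\tau-1,\tau,\tau+1\}$ and $Y_0\in\{0,\dots,D^2\}$.

**Lemma 2.13.** *Given such a question, we can construct in polynomial time a special game and rationals $Z_0\in[C_0,C_0+1]$ and $\gamma>0$ such that $|Z-Z_0|\le1$ and*
$$Z\ge Z_0+\gamma\ \text{ if }Y(t)>Y_0,\qquad Z\le Z_0-\gamma\ \text{ otherwise.}$$
*The game can be built either with no probe or with a probe of value $Z_0-1$.*

*Proof. Item values.* Let $\rho=1/(8D^4)$. Give item $j$ the value $\alpha(1+\rho q_j)$, and set $Z_0=C_0+\rho t$. Expanding the products in $C(w)$ shows that for $w\in E^\ell$,
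$$0\le C(w)-C_0-\rho T(w)\le\rho^2D^3,\qquad1-\rho D\le\alpha^\ell p(w)\le1 .$$
Since $T(w)\le D^2$, the items meet the requirements of Definition 2.7. Define
$$U=\sum_{w\in E^\ell}p(w)\big(Z_0-C(w)\big)^+ .$$
Each of the at most $D$ terms of $\alpha^\ell U/\rho$ is within $\rho D^3+\rho D^2$ of the corresponding term of $Y(t)$. Hence $|\alpha^\ell U/\rho-Y(t)|\le\frac14$.

Put $\theta=\rho\alpha^{-\ell}(Y_0+\frac12)$ and $\gamma_1=\rho\alpha^{-\ell}/4$. Then $U,\theta\in[0,1]$. If $Y(t)>Y_0$, then $U\ge\theta+\gamma_1$. Otherwise $U\le\theta-\gamma_1$. Neither $U$ nor $\theta$ depends on $\beta$.

*Filler value and budgets.* Evaluate the last expression in (2) at $z=Z_0$. Heavy words contribute nothing. Neither does the word $*$, since $C(*)=Z_0$. Therefore
$$F(Z_0)=Z_0-(1-\sigma)(U_0+U),$$
where $U_0$ is the contribution of the short words. Let $\sigma_0$ be the sum of $p_j$ over the items and fillers. Summing over the words of each length gives the explicit formula
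$$U_0=\sum_{k=0}^{\ell-1}\Big(Z_0\sigma_0^k-\sum_{i=0}^kN^i\sigma_0^{k-i}\Big)=(1+o(1))\,\ell N^\ell .$$

Consider the function $\Psi(\beta)=Z_0-(1-\sigma)(U_0+\theta)$ on $[N+\delta/2,\,N+\delta]$. It can be evaluated in polynomial time, and its Lipschitz constant is at most $2^{\mathrm{poly}(\ell)}$. By (4), $\Psi=(1+o(1))N^\ell$ and
$$\Psi(N+\delta/2)-\Psi(N+\delta)=(\delta/2+o(1))\,\ell N^{\ell-1}>2 .$$
Choose the integer $M$ so that $M+1$ lies between these two values of $\Psi$. Let $\gamma=\delta\gamma_1/(6N)$. By bisection, find a rational $\beta$ with $|\Psi(\beta)-(M+1)|\le\gamma$. This completes the description of the game.

*Location of $Z$.* We have
$$F(Z_0)-(M+1)=\big(\Psi(\beta)-(M+1)\big)-(1-\sigma)(U-\theta).$$
By (4), $(1-\sigma)\gamma_1\ge2\gamma$. So this difference is at most $-\gamma$ if $Y(t)>Y_0$, and at least $\gamma$ otherwise. Since $F$ is increasing and 1-Lipschitz, the two claimed inequalities follow. The difference also has absolute value at most $\gamma+(1-\sigma)\le\frac12$, so (5) gives $|Z-Z_0|\le1$. ∎

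*Proof of Theorem 2.2.* We may assume that $\delta\le1$. Build the game of Lemma 2.13 without the probe. Its spread is at most $n-1+\delta$. By Lemma 2.5 and Theorem 2.8, its value is $1-1/Z$ under every tie-breaking rule.

This value exceeds $1-1/Z_0$ exactly when $Y(t)>Y_0$, and the two numbers differ by at least $\gamma/(C_0+2)^2$. So an approximation with error $\epsilon=\gamma/(2(C_0+2)^2)$ answers the question. This $\epsilon$ has polynomially many bits, and polynomially many such answers determine the number of perfect matchings. ∎

### 2.5 Proof of Corollary 2.3

Start from a game given by Lemma 2.13 and its equilibrium from Lemma 2.5. Let $V$ be the sum of its battlefield values.

(1) Multiply both budgets by a common denominator of $b,\kappa,\kappa',\eta'$. All equilibrium bids become integers. So the same strategies form an equilibrium of the discrete game.

(2) Add a battlefield of value $W>V$, and raise Bob's budget to $a+b$. The ratio of the budgets is now $1+b/a<1+1/d$, and there are $d+2$ battlefields.

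Bob guarantees $W+\mathrm{val}$ by bidding $a+\eta$ on the new battlefield and playing his old strategy on the rest. Let Alice bid $a$ on the new battlefield with probability $V/W$, and play her old strategy otherwise. If Bob bids less than $a$ there, he earns at most $(1-V/W)W+V=W$. If he bids at least $a$, he has at most $b$ left, and he earns at most $W+\mathrm{val}+V^2/W$. Taking $W=V^2/\epsilon$ for small $\epsilon$ therefore recovers $\mathrm{val}$ to within $\epsilon$.

(3) Add $k-2$ players with budget $\frac12$. Every bid in $A(e)$ exceeds $\frac12$, and so does every positive bid in $\kappa y$. Thus Alice still guarantees $V-\mathrm{val}$, and Bob still guarantees $\mathrm{val}$. Their old strategies, together with any strategies of the new players, form an equilibrium. In every $\epsilon$-Nash equilibrium, Bob's payoff is within $\epsilon$ of $\mathrm{val}$. ∎

## 3 Sampling an equilibrium

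A player could conceivably play well without knowing the value. We now show that this is also hard.

An *efficient sampler* for a player is a randomized algorithm that takes a game and a rational $\epsilon>0$ in binary. It runs in polynomial time and outputs a rational bid vector whose distribution is $\epsilon$-optimal for that player. With $k\ge3$ players, we ask instead for one such algorithm per player, whose output distributions form an $\epsilon$-Nash equilibrium whenever the game has an equilibrium.

**Theorem 3.1.** *If the richer player in the two-player Blotto game has an efficient sampler, then $\mathsf P^{\#\mathsf P}=\mathsf{BPP}^{\mathsf{NP}}$ and the polynomial hierarchy collapses. The same conclusion follows from an efficient sampler for the poorer player, or from efficient samplers for any fixed number $k\ge3$ of players.*

We use Stockmeyer's theorem [23]. It states that the acceptance probability of a randomized polynomial-time algorithm can be estimated to within a factor $1.1$, with high probability, in randomized polynomial time with an NP oracle. So we need an event whose probability changes by a constant factor with the answer to a #P-hard question. The probe provides one:
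$$\mathcal E=\{|e|=M\text{ and }e_*=0\}.$$

### 3.1 A sharper bound

**Lemma 3.2.** *Let $e$ have margin $1/z>0$, and suppose that $z\ge1+v_*$. Then*
$$F(z)\ge M+1+(1-\sigma)\min\big(1,\ z\,\mathbb P[\mathcal E]\big).$$

*Proof.* Consider the proof of Lemma 2.6 at the empty word, where $u=1$. Since $\mathbb P[|e|=M]\ge1/z$, we may take $\mathcal G$ to be any event of probability $1/z$ inside $\{|e|=M\}$. Choose it to contain as much of $\mathcal E$ as possible.

The term $(j,r)=(*,0)$ in the middle of (3) is then $1-\min(1,z\,\mathbb P[\mathcal E])$. The corresponding term on the right is $\min(p_*(z-1),1)=1$. So (3) holds at $u=1$ with slack at least $\min(1,z\,\mathbb P[\mathcal E])$. The empty word has weight $p(\varnothing)=1$, and carrying this slack through the summation proves the lemma. ∎

### 3.2 Proof of Theorem 3.1

Given a question "is $Y(t)>Y_0$?", build the game of Lemma 2.13 with the probe. Run Alice's sampler to obtain $A$, and compute $e=e(A)$. Let $c$ be the margin of $e$.

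By Lemma 2.5(a), Bob can earn $1-c$ against $A$. So Theorem 2.8 gives $c\ge1/Z-\epsilon$, and Lemma 2.6 gives $c\le1/Z$. For $\epsilon\le1/(2Z)$, the number $z=1/c$ therefore satisfies
$$Z\le z\le Z+2Z^2\epsilon .$$

*Suppose that $Y(t)\le Y_0$.* Then $z\le Z_0-\gamma/2$, provided that $2Z^2\epsilon\le\gamma/2$. The definition of the margin gives $\mathbb P[|e|=M]\ge c$ and $\mathbb P[e_*>0]\le p_*(1-c)$. Since $p_*=1/(Z_0-1)$,
$$\mathbb P[\mathcal E]\ge c-p_*(1-c)=\frac{Z_0-z}{z(Z_0-1)}\ge\frac{\gamma}{2Z_0^2}.$$

*Suppose that $Y(t)>Y_0$.* Then $z\ge Z_0=1+v_*$. By Lemma 3.2 and the Lipschitz bound on $F$,
$$(1-\sigma)\min\big(1,z\,\mathbb P[\mathcal E]\big)\le F(z)-F(Z)\le2Z^2\epsilon .$$
Since $Z\le C_0+2$ and $1-\sigma\ge\delta/(3N)$, we can fix in advance an $\epsilon$ with polynomially many bits that meets the earlier requirements and forces $\mathbb P[\mathcal E]\le\gamma/(8Z_0^2)$.

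The event $\mathcal E$ is decidable in polynomial time from the sampler's output. Stockmeyer's theorem therefore distinguishes the two cases in $\mathsf{BPP}^{\mathsf{NP}}$, and so $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}^{\mathsf{NP}}$. Toda's theorem [24] states that $\mathsf{PH}\subseteq\mathsf P^{\#\mathsf P}$. This gives the reverse inclusion and the collapse.

For the poorer player, enlarge the game as in part (2) of Section 2.5, with $W=V^2/\epsilon$. Alice is now the poorer player, and her sampler holds Bob to $W+\mathrm{val}+2\epsilon$. Bob can win the new battlefield outright and still afford any $\kappa y$. So Alice's bids on the old battlefields yield an action $e$ of margin at least $1/Z-2\epsilon$, and the argument above applies.

For $k\ge3$, enlarge the game as in part (3) of Section 2.5. In an $\epsilon$-Nash equilibrium, no deviation earns Bob more than $\mathrm{val}+2\epsilon$. So Alice's bids again yield margin at least $1/Z-2\epsilon$. ∎

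## 4 Remarks & Open Problems

Together with the approximation scheme of [6], Theorem 2.2 settles the basic complexity of the classical game. Inverse-polynomial accuracy is achievable in polynomial time, and inverse-exponential accuracy is #P-hard. Several finer questions remain.

We prove hardness but not completeness. Is the value always computable to exponential accuracy in $\mathsf{FP}^{\#\mathsf P}$, or in polynomial space? Lemma 2.6 holds whenever $\sigma<1$, but our proof that it is tight uses the fillers. Without them, the coupling problem may be a source of further hardness.

Our instances have many battlefields, and both their values and their budget ratio have many digits. We do not know the complexity for a fixed number $n\ge3$ of battlefields, for a fixed budget ratio such as $2:1$, or for values written in unary.

Finally, Theorem 3.1 uses a very valuable probe and an event of exponentially small probability. Is sampling hard at spread $O(n)$? Is it hard to sample within constant total variation distance of an exactly optimal strategy?

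## A Proof of Lemma 2.10

Suppose two variables each take values in an interval of length $R$. Realize one as a nondecreasing function and the other as a nonincreasing function of the same uniform variable. The difference between any two values of their sum is then a difference of two numbers in $[0,R]$. So the sum also takes values in an interval of length $R$. By induction, the same can be arranged for any number of variables.

Write $\nu=\frac{10}K\mathrm{Unif}(I)+(1-\frac{10}K)\nu'$. Couple $K-10$ copies of $\nu'$ and the remaining given distributions in this way, and let $X$ be their sum. Then $\xi=(X-\mathbb EX)/|I|$ has mean zero, and $|\xi|\le2$.

We construct ten uniform variables on $[0,1]$ whose sum is $5-\xi$. Let $u_0,\dots,u_4$ be independent uniform variables on $[0,1)$, independent of $\xi$. The variable $m=\lfloor u_0+\xi\rfloor$ lies in $\{-2,\dots,2\}$ and has mean zero. The two variables $u_0$ and $1-(u_0+\xi-m)$ are uniform, and they sum to $1+m-\xi$.

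Next, choose a uniformly random subset of $\{1,2,3,4\}$ of size $2-m$, and let $b_i$ indicate whether it contains $i$. Each $b_i$ is a fair bit independent of $u_i$. So the eight variables $(b_i+u_i)/2$ and $(b_i+1-u_i)/2$ are uniform, and they sum to $4-m$. The ten variables therefore sum to $5-\xi$.

Map these ten variables onto $I$ by the increasing affine map. Their sum plus $X$ is then constant. Finally, assign them and the $K-10$ copies of $\nu'$ to the $K$ positions in uniformly random order. Each position then has distribution $\nu$. ∎

## B The bound on the spread

We check that Theorem 2.2 does not extend to $\delta=0$ unless FP = #P. The argument combines Roberson's strategies [21], Lotto games with capped bids [14], and a known coupling criterion, and we claim no novelty for it. The criterion [19, 26] states that the distributions $(1-\pi_j)\delta_0+\pi_j\mathrm{Unif}[0,c_j]$ have a coupling with constant sum if and only if $\max_jc_j\le\frac12\sum_j\pi_jc_j$. Here $\delta_0$ is the point mass at zero.

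Assume that the spread is at most $n-1$. Equal budgets give each player half of the total value, so normalize $b=1<a$.

**Case $a\le n-1$.** For $\mu>0$, let $t_j=v_j/\mu$, $c_j=\min(1,t_j)$ and $\omega=\frac12\sum_j\min(t_j,1/t_j)$. The quantity $\sum_jc_j-\omega$ is continuous and strictly decreasing in $\mu$. By bisection, we can find the $\mu$ at which it equals $a$.

At this $\mu$ we have $\omega\ge1$. If all $t_j\le1$, then $\omega=a$. If all $t_j>1$, then $\omega=n-a$. Otherwise, suppose that exactly $k$ of the $t_j$ are at most $1$. The AM–GM inequality gives
$$\omega^2\ge\Big(\sum_{t_j\le1}v_j\Big)\Big(\sum_{t_j>1}\frac1{v_j}\Big)\ge\frac{k(n-k)}{n-1}\ge1 .$$

Use the criterion with $\pi_j=c_j/(\omega t_j)$ for Bob's bids, and with $\pi_j=c_j/t_j$ for Alice's shortfalls $c_j-A_j$. Both couplings exist and meet the budgets exactly. Against any $A$, Bob's strict wins are worth at least $(\mu/\omega)\sum_j(c_j-A_j)\ge\mu$. Against Alice's strategy, the strict wins of any $B$ are worth at most $\mu\sum_jB_j\le\mu$. She can remove ties at an arbitrarily small cost by playing the strategy for a slightly smaller budget and raising every bid. Hence $\mathrm{val}=\mu$.

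**Case $a>n-1$.** Rescale the budgets so that $a=(n-1)b+1$, and let $M=\lfloor b\rfloor$. If $M=0$, the value is $0$. If $1\le M<b$, the proof of Lemma 2.5 applies with a sufficiently small $\eta$.

If $b=M$, that proof applies with $\eta=0$ whenever Alice spends less than $a$. Against a finitely supported strategy, she loses nothing by spending less. If one of her bids exceeds $b$, she can lower it slightly. Otherwise at least two bids are positive. She can then lower one of the two slightly, chosen by a fair coin, and raise all her other bids by much less.

It remains to solve $\Gamma$. Put $e_0=M-|e|$, so that Bob wins any battlefield $j$ exactly when $y_j+e_j>M$. The numbers $\pi_j=2v_j^{-1}/\sum_iv_i^{-1}$ are at most $1$ and sum to $2$. Let each player choose a pair of battlefields with these inclusion probabilities, and split $M$ uniformly between them. Coordinate $j$ then takes each value in $\{1,\dots,M\}$ with probability $\pi_j/(M+1)$. Bob's payoff is therefore the same against every opposing action that sums to $M$, and
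$$\mathrm{val}=\frac{2M}{(M+1)\sum_iv_i^{-1}} .$$

In both cases, the value can be computed to within $\epsilon$ in time polynomial in the input length and $\log(1/\epsilon)$.
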